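\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sB}{\mathsf B}

\title{On the accuracy of the formula for the phase change\\ at separatrix crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider general perturbations of Hamiltonian systems with one degree of freedom whose solutions approach separatrices. Neishtadt and Okunev expressed the phase at the separatrices (the pseudo-phase) through the averaged system of order~2, with error $O(\eps^{1/3}\ln^{1/3}\eps)$. We prove under the same assumptions that the error is $O(\sqrt\eps)$, and we show that this is optimal. For smooth perturbations we construct averaging of arbitrary order that is uniformly valid down to the separatrices, and we obtain a complete asymptotic expansion of the pseudo-phase. As an application, we find the exact rate of convergence in Anosov's definition of the probability of capture.
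\end{abstract}

\section{Introduction}

Perturbation theory studies systems that differ little from a system with known solutions. If these solutions are periodic, the variables split into slow ones, which label the periodic trajectories, and a rotating phase. Let the perturbation have size $\eps$ and consider times of order $1/\eps$. Averaging of order~1 then gives the slow variables with error $O(\eps)$, averaging of order~2 gives the phase with the same error, and each further order gains a factor $\eps$ \cite{BM}.

This scheme breaks down where the period becomes infinite. The usual setting is the system
\begin{equation}\label{e:sys}
\dot q=\frac{\pa H}{\pa p}+\eps f_q,\qquad \dot p=-\frac{\pa H}{\pa q}+\eps f_p,\qquad \dot z=\eps f_z,
\end{equation}
where $f=f(p,q,z,\eps)$ and, for each value of the vector $z$, the Hamiltonian $H(p,q,z)$ has a saddle with two separatrix loops. The energy $h$, counted from the saddle, changes by $O(\eps)$ per turn, so a solution can reach the separatrices and be captured into one of the loops. Applications are surveyed in \cite[\S6.4.7]{AKN}, and averaging of order~1 is justified in \cite{N17}. Both the outcome of the crossing and the accompanying jump of the slow variables \cite{T,CET,N86,N23} are governed by the \emph{pseudo-phase}. This is the energy at the last turn, measured in units of its change per turn.

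Neishtadt and Okunev \cite[Theorem 3.1]{NO} proved that, for $h>\mathrm{const}\cdot\eps$, averaging of order~2 gives the slow variables with error $O(\eps^2/h)$ and the phase with error $O(\eps/(h\ln h))$. They deduced a formula for the pseudo-phase with error $O(\eps^{1/3}\ln^{1/3}\eps)$, and the same rate of convergence for the probability of capture in the sense of Anosov. The exponent $1/3$ arises when averaging is joined to a turn-by-turn description at $h\approx\eps^{2/3}$. For motion in a potential with dissipation, formulas without error estimates had been given in \cite{BH90,BH94}.

In this paper we obtain the following results.
\begin{itemize}
\item Under the assumptions of \cite{NO}, the error of the formula for the pseudo-phase is $O(\sqrt\eps)$ (Theorem~\ref{t:sqrt}). For smooth $f$ we compute the term of order $\sqrt\eps$. It does not vanish in general, so the estimate is optimal (Theorem~\ref{t:beta}).
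\item For smooth $f$, averaging can be carried to any order $N$, with error $O(\eps^{N+1}\ln^K\eps)$ in the slow variables, uniformly down to the separatrices (Theorem~\ref{t:all}). This gives a complete asymptotic expansion of the pseudo-phase (Corollary~\ref{c:exp}).
\item For smooth $f$, the error in Anosov's definition of probability has exact order $\eps_0$, where $(0,\eps_0)$ is the range of $\eps$ (Theorem~\ref{t:prob}).
\end{itemize}

Hamiltonian perturbations were studied earlier. Formulas for the pseudo-phase were found in \cite{CS} for slow dependence on time and in \cite{NV} for slow-fast systems, the latter with error $O(\eps^{1/3}\ln^{-1/3}\eps)$. Such systems are particular cases of \eqref{e:sys}, and we know of no earlier estimate with an exponent above $1/3$ for them either. For the different problem of the phase at a resonance, the optimal exponent $1/2$ was obtained in \cite{GNO}.

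We avoid joining two descriptions. Instead we construct a function that decreases by almost exactly~$1$ at every turn. Moser's coordinates, and the use of one of them as the independent variable, are taken from \cite{NO} (see also \cite{N17}). The treatment of higher orders adapts the standard method of composite expansions \cite{Il} to the return map. The gamma function that appears at first order is familiar from \cite{T,CET,N86,N23}.

Section~\ref{s:avg} recalls the averaged system of order~2, and Section~\ref{s:res} states the results. The plan of the proofs, which occupy the remaining sections, is given in Section~\ref{s:plan}.

\section{Averaged system of order 2 (overview)}\label{s:avg}

We normalize $H$ so that it vanishes at the saddle and is positive in the domain $G_3$ outside the loops. In $G_3$ put $h=H$ and $v=(h,z)$. Let $\varphi$ be the angle variable and $T=2\pi/\omega$ the period. Then \eqref{e:sys} reads $\dot v=\eps f_v$, $\dot\varphi=\omega+\eps f_\varphi$, where $f_v=(f_h,f_z)$ and $f_h=dH(f)$. In the slow time $\tau=\eps t$, the averaged system of order~2 is
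\begin{equation}\label{e:avg}
\hat v'=\hat f_1(\hat v)+\eps\hat f_2(\hat v),\qquad \hat\varphi'=\eps^{-1}\omega(\hat v)+\omega_1(\hat v).
\end{equation}
Here $\hat f_1$ and $\omega_1$ are the averages of $f_v$ and $f_\varphi$ at $\eps=0$, and $\hat f_2$ is defined in \cite[\S4]{NO}. To a point $X_0$ corresponds the solution of \eqref{e:avg} with
\[
\hat v(0)=v(X_0)-\eps u(X_0),\qquad \hat\varphi(0)=\varphi(X_0),\qquad u=(u_h,u_z)=\frac1T\int_0^T\Big(t-\frac T2\Big)f_v\,dt.
\]
The integral is taken at $\eps=0$ along the unperturbed trajectory starting at the given point. While $\hat h$ stays above a positive constant, the solution of \eqref{e:sys} from $X_0$ satisfies the classical estimates (see also \cite[Theorem 3.1]{NO})
\begin{equation}\label{e:classical}
v=\hat v+\eps u+O(\eps^2),\qquad \varphi=\hat\varphi+O(\eps).
\end{equation}
Put $(A_1,B_1)=T\hat f_2$ and $\Omega=T\omega_1/2\pi$. We need the following consequences of \cite[Table 1]{NO}:
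\begin{equation}\label{e:table}
u,\,A_1=O(1),\qquad B_1,\,\Omega,\,\pa_z\Omega=O(h^{-1}\ln^{-2}h),\qquad \pa_zA_1,\,\pa_zB_1=O(h^{-1}).
\end{equation}
Inside $O$-terms, $\ln h$ stands for $1+|\ln h|$.

\section{Results}\label{s:res}

\subsection{Assumptions}

The assumptions are those of \cite[\S3.1]{NO}.
\begin{itemize}
\item $H$ is analytic, and $f$ is $C^2$ in all its arguments. The separatrices $l_1,l_2$ form a figure eight and bound domains $G_1,G_2$.
\item Put $\Theta_j(z)=-\oint_{l_j}f_h\,dt$ at $\eps=0$, $\Theta_3=\Theta_1+\Theta_2$, and $P_j=\Theta_j/\Theta_3$. We assume $\Theta_3>0$ for all considered $z$. Solutions are followed only while they stay in the considered domain.
\item The solution of $\hat v'=\hat f_1(\hat v)$ starting at $v(X_0)$, $X_0\in G_3$, stays in this domain until it reaches $h=0$. We denote by $w_*$ the value of $z$ at that moment.
\end{itemize}
All estimates hold for small $\eps$, uniformly for $X_0$ near a given point.

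Near the saddle we use Moser's coordinates $x,y$, see \cite{M} and \cite[\S14.1]{NO}. They are analytic and area-preserving, and in them $H=\cH(\rho,z)$ with $\rho=xy$. System \eqref{e:sys} becomes
\begin{equation}\label{e:xy}
\dot x=ax+\eps f_x,\qquad \dot y=-ay+\eps f_y,\qquad \dot z=\eps f_z,\qquad a=\pa_\rho\cH>0.
\end{equation}
After a rescaling, the chart contains the square $\cS=\{|x|,|y|\le1\}$. The loop $l_2$ leaves $\cS$ through the side $x=1$ and returns through $y=-1$. The loop $l_1$ leaves through $x=-1$ and returns through $y=1$. The \emph{diagonals} $x=\pm y$ are tangent to the bisectors of the angles between the separatrices.

As in \cite{NO}, the transversal $\Gamma=\{\varphi=0\}$ is given in $\cS$ by $x=y>0$. Passing to another transversal with the same tangent changes both sides of \eqref{e:sqrt} below by $O(\eps)$ \cite[\S11]{NO}.

\subsection{Formula for pseudo-phase}

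On $\Gamma$ we have $u_h\to u_*=(\Theta_2-\Theta_1)/4$ as $h\to0$, because $t/T$ tends to $1/4$ along $l_2$ and to $3/4$ along $l_1$.\footnote{The arXiv version of \cite{NO} prints this limit with the opposite sign. The sign used here agrees with \cite[\S2]{N23}.} Let $\tau_*$ be the moment when the solution of \eqref{e:avg} corresponding to $X_0$ reaches $\hat h=0$. Put
\[
\Psi=\frac1{2\pi}\Big(\varphi(X_0)+\frac1\eps\int_0^{\tau_*}\big(\omega(\hat v)+\eps\omega_1(\hat v)\big)d\tau\Big)+\frac{u_*(w_*)}{\Theta_3(w_*)}.
\]
At a crossing of $\Gamma$ by the solution of \eqref{e:sys}, put $\xi=h/(\eps\Theta_3(w_*))$. The pseudo-phase is the value of $\xi$ at the last crossing before the separatrices. We call a crossing \emph{regular} if $H\ge\eps^{3/2}$ at this crossing and at all earlier crossings of the diagonals.

\begin{theorem}\label{t:sqrt}
Fix $M_0>0$. At every regular crossing of $\Gamma$ with $h\le M_0\eps$,
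\begin{equation}\label{e:sqrt}
\xi=\Psi+O(\sqrt\eps)\pmod1.
\end{equation}
If $\Theta_1,\Theta_2>0$, then every crossing with $\eps^{3/2}\le h\le M_0\eps$ is regular.
\end{theorem}

This covers the crossings considered in \cite[\S3.3]{NO}, including the case when $\Theta_1$ and $\Theta_2$ have opposite signs.

\begin{theorem}\label{t:beta}
Let $f\in C^\infty$ and $\Theta_1,\Theta_2>0$. At the crossings of Theorem~\ref{t:sqrt},
\[
\Psi=\xi+\beta\sqrt{\eps\xi}+O(\eps\ln\eps)\pmod1,\qquad \beta=\frac{f_x-f_y}{\sqrt{a\Theta_3}}\bigg|_{x=y=\eps=0,\ z=w_*}.
\]
\end{theorem}

For example, take $H=p^2/2-q^2/2+q^4/4$, $f_q=1$, $f_p=-p$. Then $\Theta_1=\Theta_2=4/3$ and $\beta=\sqrt3/2$. Since $\Psi$ is continuous in $\eps$ and tends to infinity as $\eps\to0$, its fractional part equals $1/2$ along a sequence $\eps\to0$. Hence the error in \eqref{e:sqrt} cannot be replaced by $o(\sqrt\eps)$.

\subsection{Averaging of arbitrary order near separatrices}

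In this subsection $f\in C^\infty$ and $\Theta_1,\Theta_2>0$. The term with $\sqrt\eps$ appears because $\Gamma$ passes through the unperturbed saddle. It disappears when the energy is counted from the perturbed separatrix.

In Section~\ref{s:nf} we choose a transversal $\Sigma$ that meets $l_1$ where this loop enters $\cS$, together with coordinates $(E,z)$ on it. They depend smoothly on $\eps$, and $E=h/\Theta_3(z)$ for $\eps=0$. Up to $O(\eps^\infty)$, the set $E=0$ is the trace of the stable manifold of the perturbed saddles. Put
\[
\eta=E/\eps,\qquad r=E+\eps.
\]
Thus $\eta$ is the pseudo-phase counted from this manifold. Fix $c>0$ with $3c<\min P_1$. Let $v_m=(r_m,z_m)$, $m=0,1,\dots$, be the successive crossings of $\Sigma$ by the solution from $X_0$, taken as long as $\eta_m\ge-c$. The letter $K$ denotes constants that depend on $N$.

\begin{theorem}\label{t:all}
For every $N\ge2$ there is a function $I=(J,W)$ on $\Sigma$ of the form
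\[
I=\sum_{j=0}^N\eps^jI_j(r,z)+\chi(r)\sum_{k=1}^N\eps^kb_k(r/\eps,z,\ln\eps)
\]
such that, uniformly in $m$,
\begin{equation}\label{e:all}
I(v_m)=I(v_0)-(m\eps,0)+O(\eps^{N+1}\ln^K\eps).
\end{equation}
This relation determines $v_m$ up to $O(\eps^{N+1}\ln^K\eps)$. The functions $I_j$ are smooth for $r>0$ and do not depend on $N$. The function $\chi$ is a cut-off equal to $1$ near $r=0$. The boundary layer terms $b_k$ are polynomials in $\ln\eps$, and $b_k=O((r/\eps)^{k-N-1}\ln^K r)$.
\end{theorem}

The $I_j$ are found by integration along the averaged system of order~1, and the $b_k$ are sums of convergent series. The first crossing $v_0$ depends smoothly on $\eps$ (if $X_0$ is close to $\Sigma$, we fix one branch). Let $(\eps\Phi_N,W_N)$ be the Taylor polynomial of degree $N$ in $\eps$ of $\sum_{j\le N}\eps^jI_j(v_0)$.

\begin{corollary}\label{c:exp}
There are functions $\mathcal E_k,\mathcal Z_k$, independent of $N$, smooth in the first two arguments and polynomial in the third, with the following property. If $-c\le\eta_m\le M_0$ and $\theta=\Phi_N-m-1$, then
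\[
(\eta_m,z_m)=(\theta,W_N)+\sum_{k=1}^{N-1}\eps^k(\mathcal E_k,\mathcal Z_k)(\theta,W_N,\ln\eps)+O(\eps^N\ln^K\eps).
\]
Moreover, $W_N=w_*+O(\eps)$ and $\Phi_N=\Psi+O(\eps\ln\eps)\pmod1$.
\end{corollary}

\begin{remark}
If $\tau$ is included among the components of $z$, then \eqref{e:all} also gives the moments of the crossings. A turn between two of the $v_m$ lasts $O(\ln\eps)$, so it amplifies errors by at most a fixed power of $1/\eps$. Hence the solution is determined as a function of time, up to any power of $\eps$, until the last turn.
\end{remark}

\begin{remark}
Theorems~\ref{t:sqrt} and~\ref{t:all} and Corollary~\ref{c:exp} also hold for solutions approaching the separatrix from $G_j$, $j=1,2$. Then $h=-H$, $u_*=0$, and $\Theta_3$ is replaced by $|\Theta_j|$. The only change in the proofs is that a turn passes the saddle once. By reversing time, they apply to departing solutions as well.

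Suppose that the number $\vartheta$ defined below stays at a fixed distance from $0$, $P_2$ and $1$. Then approach and departure are joined by a bounded number of the maps of Lemma~\ref{l:maps}, with $|E|\asymp\eps$ at each passage of the saddle. Composing these maps expresses the phase and the slow variables after the crossing through $(\Phi_N,W_N)$ to all orders. The leading term of such a jump was computed in \cite{N23}, without an error estimate.
\end{remark}

\subsection{Probabilities}

Let $\Theta_1,\Theta_2>0$ and fix $X_0$. A solution is \emph{captured} into $G_j$ if, after crossing the separatrices, it keeps turning in $G_j$ until $|H|$ reaches a small fixed level. Let $U_j(\eps_0)$ be the set of $\eps\in(0,\eps_0)$ for which this happens, and let $\mu$ be the Lebesgue measure. Anosov's probability of capture is $\lim_{\eps_0\to0}\mu(U_j(\eps_0))/\eps_0$; see \cite{N17,NO}.

For smooth $f$, let $\Phi=\eps^{-1}S+S_1$ be the sum of the first two terms of $\Phi_N$. At $x=y=\eps=0$ put
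\begin{equation}\label{e:kappa}
\gamma=\frac{f_z}a,\qquad \kappa=\frac{\pa_xf_x+\pa_yf_y}a+\gamma\cdot\nabla_z\ln\frac a{\Theta_3},\qquad \nu=\gamma\cdot\nabla_zP_2.
\end{equation}
With all coefficients taken at $w_*$, and with braces denoting the fractional part, put
\[
\Lambda=\frac\kappa2\Big(\frac13-P_1P_2\Big)+\frac\nu2(P_1-P_2),\qquad \lambda=\eps\ln\frac1\eps,\qquad \vartheta=\{\Phi-\Lambda\lambda\}.
\]

\begin{theorem}\label{t:prob}
If $f\in C^2$, then $\mu(U_j(\eps_0))/\eps_0=P_j(w_*)+O(\sqrt{\eps_0})$.

If $f\in C^\infty$, there is $C_1>0$ such that the solution is captured into $G_2$ for $\vartheta\in[C_1\eps,P_2-C_1\eps]$ and into $G_1$ for $\vartheta\in[P_2+C_1\eps,1-C_1\eps]$. In this case
\[
\mu(U_j(\eps_0))/\eps_0=P_j(w_*)+O(\eps_0),
\]
and the error is never $o(\eps_0)$.
\end{theorem}

\section{Proofs: overview}\label{s:plan}

\begin{enumerate}
\item In Section~\ref{s:return} we estimate two derivatives of the return map to $\Gamma$, and we treat the last turns separately.
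\item In Section~\ref{s:sqrt} we construct a function $\Phi$ that decreases by $1+O(\eps^2h^{-3/2})$ per turn. These errors add up to $O(\sqrt\eps)$. We then identify $\Phi$ with $\Psi$, which is the only place where \eqref{e:classical} and \eqref{e:table} are used.
\item For smooth $f$, a normal form near the saddle describes the return map to $\Sigma$ to all orders (Section~\ref{s:nf}).
\item In Section~\ref{s:all} we remove the error in \eqref{e:all}, first order by order in $\eps/r$ and then order by order in $r$.
\item In Section~\ref{s:first} we compute the first correction and prove Theorem~\ref{t:beta}. Section~\ref{s:prob} deals with probabilities.
\end{enumerate}

\section{Estimates for the return map}\label{s:return}

\begin{lemma}\label{l:return}
There are $M,h_1>0$ such that for $M\eps\le h\le h_1$ the return map to $\Gamma$ is $\Pi(v)=v+\eps F(v,\eps)$, where $F=(A,B)$ is $C^2$. Let $\pa$ be a derivative of order at most $2$ that contains $i$ differentiations in $h$ or $\eps$. Then
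\[
\pa A=O(1)\ \text{ for }i=0,\qquad \pa A=O(h^{1/2-i})\ \text{ for }i\ge1,\qquad \pa B=O(h^{-i}\ln h).
\]
Also $F(v,0)=T\hat f_1(v)$ and $A(v,0)=-\Theta_3(z)+O(\sqrt h)$.
\end{lemma}

\begin{proof}
Fix a small $d>0$ and put $h=dR$, $\eps=de$, where $R\asymp1$ and $e=O(1/M)$. Let $\|\cdot\|_n$ be the $C^n$ norm in $(R,z,e)$. The estimates to be proved say that the map has the form $(R,z)\mapsto(R+eA,\,z+deB)$ with
\begin{equation}\label{e:good}
\|A\|_2=O(1),\qquad \|\pa_RA\|_1+\|\pa_eA\|_1=O(\sqrt d),\qquad \|B\|_2=O(\ln d).
\end{equation}
The second component of such a map differs from $z$ by $O(d\ln d)$ in $C^2$. By the chain rule, \eqref{e:good} is therefore preserved under composition. We cut a turn at the sides of $\cS$ and of the square $|x|,|y|\le C_0\sqrt d$, with $C_0$ large, and check \eqref{e:good} for each piece.

Outside $\cS$, the increment $\eps\int f_v\,dt$ is $\eps$ times a function that is $C^2$ in $(h,z,\eps)$. This gives \eqref{e:good}.

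In the small square use the variables $(x,y)/\sqrt d$. The vector field is then bounded in $C^2$, the crossings are transversal, and the time spent is bounded. We have $f_h=a(yf_x+xf_y)+\cH_z\cdot f_z$ with $\cH_z=O(\rho)$. So $f_h=O(\sqrt d)$ and $f_z=O(1)$ in $C^2$, and \eqref{e:good} follows.

The remaining pieces are all like $C_0\sqrt d\le y\le1$, $|x|\le y$. There we take $y$ as the independent variable and put $x=\rho(H,z)/y$:
\begin{equation}\label{e:dy}
\frac{dH}{dy}=\eps\alpha_h,\quad \frac{dz}{dy}=\eps\alpha_z,\qquad
\alpha_h=\frac{af_x+a\rho y^{-2}f_y+\cH_z\cdot f_z/y}{-a+\eps f_y/y},\quad \alpha_z=\frac{f_z/y}{-a+\eps f_y/y}.
\end{equation}
At fixed $y$, the variables $R$ and $e$ enter only through $\rho$, $\rho/y$, $\rho/y^2$, $\cH_z/y$, $\eps$ and $\eps/y$. Each of these is $O(d/y^2)$ in $C^2$. Hence
\[
\|\alpha_h\|_2=O(1),\qquad \|\pa_R\alpha_h\|_1+\|\pa_e\alpha_h\|_1=O(d/y^2),\qquad \|\alpha_z\|_2=O(1/y).
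\]
The integrals of these bounds over $y$ are $O(1)$, $O(\sqrt d)$ and $O(\ln d)$. By the variational equations, $R(y)$ is bounded in $C^2$ as a function of the initial data and $e$, and the increment of $z$ is $O(d\ln d)$ in $C^2$. Substituting into $A=\int\alpha_h\,dy$ and $B=\int\alpha_z\,dy$ gives \eqref{e:good}.

Finally, $F(v,0)=\oint f_v\,dt$. Its first component tends to $-\Theta_3$ as $h\to0$ and has $h$-derivative $O(h^{-1/2})$.
\end{proof}

\begin{lemma}\label{l:last}
Fix $M'>0$. Let a solution start on a diagonal with $\eps^{3/2}\le|H|\le M'\eps$. Then it follows a loop $l_j$, and within time $O(\ln\eps)$ it reaches either a diagonal or the square $\cS_\eps=\{|x|,|y|\le\eps^{4/5}\}$. On the way, $H$ changes by $-\eps\Theta_j+O(\eps^{3/2})$. If $\cS_\eps$ is reached, the next crossing of a diagonal, if there is one, has $|H|<\eps^{3/2}$. The same holds in reversed time, with the opposite sign of the change.
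\end{lemma}

\begin{proof}
Consider $\cS\setminus\cS_\eps$. There $|y|$ decreases exponentially in the region $|x|\le|y|$, and $|x|$ grows exponentially in the region $|y|\le|x|$. The diagonals are crossed from the first region into the second. Since $H=O(\eps^{8/5})$ in $\cS_\eps$, this proves everything except the formula for the change of $H$.

In the first region \eqref{e:dy} holds with $\alpha_h=O(1)$, because $|\rho|\le y^2$. The second region is symmetric. So $H=O(\eps)$ throughout, and $z$ changes by $O(\eps\ln\eps)$. Therefore $\alpha_h$ differs from its value on the separatrix, taken at $\eps=0$ and the initial $z$, by
\[
O\big(\min(1,\eps/y^2)+\eps|\ln\eps|\big).
\]
The integral of this over $y$ is $O(\sqrt\eps)$. The piece ends at $|y|=O(\sqrt\eps)$, so the omitted part of the separatrix also contributes $O(\sqrt\eps)$. Outside $\cS$, the integral of $f_h$ differs from that along the separatrix by $O(\eps\ln\eps)$. Multiplying by $\eps$ gives the claim.
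\end{proof}

\section{Proof of the formula for the pseudo-phase}\label{s:sqrt}

\subsection{A function that counts the turns}

Let $F_0=(A_0,B_0)=T\hat f_1$, and let $\cF^\sigma$ be the flow of $F_0$. Denote by $S(v)$ the time this flow needs to reach $h=0$, and by $W_0(v)$ the value of $z$ on arrival. We work in a thin tube of trajectories around the one through $v(X_0)$. In this tube $(S,W_0)$ are coordinates. For $h\ge h_1$ the return map is also $v+\eps F$ with $F\in C^2$, so the estimates below need justification only for small $h$.

There $A_0$ is negative and bounded away from zero, and the trajectories satisfy $dz/dh=B_0/A_0$. The right-hand side and its first two $z$-derivatives are $O(\ln h)$, which is integrable. So the trajectories have bounded first and second derivatives with respect to the initial $z$, down to $h=0$. We have $S=\int_0^h|A_0|^{-1}dh$ along a trajectory, $F_0\cdot\nabla S=-1$, and $F_0\cdot\nabla W_0=0$. It follows that
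\begin{equation}\label{e:S}
\begin{gathered}
S,\,S_z,\,S_{zz}=O(h),\qquad S_h=\Theta_3^{-1}+O(\sqrt h),\qquad S_{hz}=O(1),\qquad S_{hh}=O(h^{-1/2}),\\
\pa_zW_0=O(1),\qquad \pa_hW_0=O(\ln h).
\end{gathered}
\end{equation}

Put $G=\pa_\eps F|_{\eps=0}-\frac12(F_0\cdot\nabla)F_0$. By Lemma~\ref{l:return} and Taylor's formula, for $h\ge M\eps$,
\begin{equation}\label{e:Pi}
\Pi(v)=\cF^\eps v+\eps^2G(v)+\eps^3\big(O(h^{-3/2}),\,O(h^{-2}\ln h)\big),\qquad G=\big(O(h^{-1/2}),\,O(h^{-1}\ln h)\big).
\end{equation}
The bound on $G$ also holds for $\pa_zG$ and $h\pa_hG$. Hence $g=\nabla S\cdot G$ satisfies $g,\,g_z,\,hg_h=O(h^{-1/2})$. Define
\[
S_1(v)=\int_0^{S(v)}g(\cF^\sigma v)\,d\sigma,\qquad \Phi=\eps^{-1}S+S_1.
\]
(In Section~\ref{s:first} we check that this agrees modulo $1$ with the notation of Section~\ref{s:res}.) Integration in $h$ and the identity $F_0\cdot\nabla S_1=-g$ give $S_1,\,\pa_zS_1,\,h\pa_hS_1=O(\sqrt h)$.

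\begin{lemma}\label{l:count}
For $h\ge M\eps$,
\[
\Phi(\Pi v)=\Phi(v)-1+O(\eps^2h^{-3/2}),\qquad W_0(\Pi v)=W_0(v)+O(\eps^2h^{-1}\ln h).
\]
\end{lemma}

\begin{proof}
If $M$ is large, $h$ changes by at most a factor of $2$ between the points involved. We have $S(\cF^\eps v)=S(v)-\eps$. By \eqref{e:S}, \eqref{e:Pi} and the bounds on $g$ and $S_1$,
\begin{align*}
\eps^{-1}\big(S(\Pi v)-S(\cF^\eps v)\big)&=\eps g(v)+O(\eps^2h^{-3/2}),\\
S_1(\cF^\eps v)-S_1(v)&=-\int_0^\eps g(\cF^\sigma v)\,d\sigma=-\eps g(v)+O(\eps^2h^{-3/2}),\\
S_1(\Pi v)-S_1(\cF^\eps v)&=O(\eps^2h^{-1}).
\end{align*}
Adding these proves the first formula. The second follows from $W_0\circ\cF^\eps=W_0$, \eqref{e:S} and \eqref{e:Pi}.
\end{proof}

In this section $v_0,v_1,\dots$ denote the crossings of $\Gamma$. At each turn $S$ decreases by $\eps(1+o(1))$, and $S\asymp h$. So the errors in Lemma~\ref{l:count} have sums $O\big(\sum_n\eps^2(n\eps)^{-3/2}\big)=O(\sqrt\eps)$ and $O(\eps\ln^2\eps)$. By induction the crossings stay in the tube, and
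\begin{equation}\label{e:sum}
\Phi(v_m)=\Phi(v_0)-m+O(\sqrt\eps),\qquad W_0(v_m)=w_*+O(\eps\ln^2\eps)
\end{equation}
up to and including the first crossing with $h<M\eps$. We take $M>M_0$.

At that crossing $h\asymp\eps$, so \eqref{e:S} gives $z=w_*+O(\eps\ln^2\eps)$ and $\Phi=\xi+O(\sqrt\eps)$. By Lemma~\ref{l:last}, each further turn that ends in a regular crossing decreases $\xi$ by $1+O(\sqrt\eps)$. There are $O(1)$ such turns.

For $X_0\notin\Gamma$, define $S_1(X_0)=S_1(v)+\nabla S(v)\cdot\int f_v\,dt$. Here $v=v(X_0)$, and the integral is taken along the unperturbed trajectory from $X_0$ to $\Gamma$. Then $\Phi(X_0)=\eps^{-1}S(v)+S_1(X_0)$ equals $\Phi(v_0)+O(\eps)$. We have proved that, at the crossings of Theorem~\ref{t:sqrt},
\begin{equation}\label{e:xiPhi}
\xi=\Phi(X_0)+O(\sqrt\eps)\pmod1.
\end{equation}

Now let $\Theta_1,\Theta_2>0$. We apply Lemma~\ref{l:last} and the proof of Lemma~\ref{l:return} in reversed time. They show that a crossing of a diagonal with $\eps^{3/2}\le H\le h_1$ is preceded by one with $H\ge\mathrm{const}\cdot\eps$. So it cannot follow a crossing with $H<\eps^{3/2}$. This proves the last statement of Theorem~\ref{t:sqrt}.

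\subsection{Comparison with the averaged system of order 2}

Theorem~\ref{t:sqrt} follows from \eqref{e:xiPhi} and the next lemma.

\begin{lemma}\label{l:compare}
$\Psi=\Phi(X_0)+O(\eps\ln\eps)\pmod1$.
\end{lemma}

\begin{proof}
We first expand $\Psi$ in $\eps$. Away from $h=0$ this is regular perturbation theory. Near $h=0$, along solutions of \eqref{e:avg},
\[
\frac{dz}{dh}=\frac{B_0+\eps B_1}{A_0+\eps A_1},\qquad \frac{\omega+\eps\omega_1}{2\pi\eps}\,d\tau=\frac{\eps^{-1}+\Omega}{A_0+\eps A_1}\,dh.
\]
By \eqref{e:table}, the first right-hand side is $B_0/A_0+\eps b+O(\eps^2h^{-1}\ln^{-2}h)$, where $b=O(h^{-1}\ln^{-2}h)$ and $b_z=O(h^{-1}\ln h)$. Gronwall's inequality gives first $z=z^0(h)+O(\eps)$ and then
\[
z=z^0(h)+\eps z^1(h)+O(\eps^2\ln^2h).
\]
Here $z^1$ is bounded and solves the linearized equation.

Substitute this into the second expression. Replacing $z$ by $z^0$ in $A_1$ costs $O(\min(1,\eps/h))$, whose integral is $O(\eps\ln\eps)$. All other remainders have integrals $O(\eps)$. Thus
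\[
\Psi=\eps^{-1}S+\Psi_1(X_0)+O(\eps\ln\eps),
\]
with $\Psi_1$ independent of $\eps$. This expansion is locally uniform in $X_0$, and it is not affected by a change of $\hat v(0)$ by $O(\eps^2)$. For $X_0\in\Gamma$ with small $h=h_0$, the same calculation gives
\[
\Psi_1=-\nabla S\cdot u+\frac{u_*}{\Theta_3}+\int_0^{h_0}O(h^{-1}\ln^{-2}h)\,dh.
\]
This tends to $0$ with $h_0$, by \eqref{e:S} and because $u_h\to u_*$. So does $S_1$.

Fix a small $h'>0$, and let $X'$ be the first crossing of $\Gamma$ with $h\le h'$. By \eqref{e:classical}, the values of $\Psi$ computed from $X_0$ and from $X'$ differ by $o(1)$ modulo $1$. By \eqref{e:sum}, the same is true of $\Phi$. Hence
\[
(\Psi_1-S_1)(X_0)=(\Psi_1-S_1)(X')+o(1)\pmod1.
\]
Letting $\eps\to0$ and then $h'\to0$, we get $\Psi_1(X_0)=S_1(X_0)\pmod1$.
\end{proof}

\section{Normal form near the saddle}\label{s:nf}

In Sections~\ref{s:nf}--\ref{s:first} we assume $f\in C^\infty$ and $\Theta_1,\Theta_2>0$.

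\begin{lemma}\label{l:nf}
There is a change of variables near $\cS$, smooth in all arguments including $\eps$ and equal to the identity for $\eps=0$, that brings \eqref{e:xy} to the form
\begin{equation}\label{e:nf}
\dot x=x(a+\eps\alpha_1),\qquad \dot y=y(-a+\eps\alpha_2),\qquad \dot z=\eps\alpha_3,\qquad \alpha_i=\alpha_i(xy,z,\eps),
\end{equation}
up to a remainder that is $O(\eps^\infty)$ with all derivatives. At $x=y=\eps=0$ we have $\alpha_1+\alpha_2=\pa_xf_x+\pa_yf_y$ and $\alpha_3=f_z$.
\end{lemma}

\begin{proof}
Let $D=x\pa_x-y\pa_y$. For every smooth $g(x,y,z)$ there are smooth $\zeta$ and $\bar g$ with
\begin{equation}\label{e:hom}
D\zeta=g-\bar g(xy,z).
\end{equation}
This is known \cite{GS,CV}, and we recall the argument. Since $D(x^iy^j)=(i-j)x^iy^j$, Borel's lemma and a cut-off reduce the problem to a compactly supported $g$ that is flat at $x=y=0$. Split it into smooth flat parts $g_1$ and $g_2$, supported in $|y|\le2|x|$ and in $|x|\le2|y|$. Then
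\[
\zeta=\int_{-\infty}^0g_1(e^tx,e^{-t}y,z)\,dt-\int_0^\infty g_2(e^tx,e^{-t}y,z)\,dt
\]
converges with all derivatives and solves $D\zeta=g$.

Call a vector field \emph{normal} if it is a combination of $x\pa_x$, $y\pa_y$ and $\pa_z$ with coefficients depending on $xy$ and $z$. We claim that every smooth field $V$ equals $[aD,Y]$ plus a normal field, for some smooth $Y$.

The components of $[D,Y]$ are $DY_x-Y_x$, $DY_y+Y_y$ and $DY_z$. For $Y_x=\zeta_0(y,z)+x\zeta$, the first of them is $-\pa_y(y\zeta_0)+xD\zeta$. The second is treated symmetrically. So by \eqref{e:hom} we can find $Y'$ such that $[D,Y']-V/a$ is normal. Next,
\[
[aD,Y'+\zeta D]=a[D,Y']+(aD\zeta-Y'a)D,
\]
and by \eqref{e:hom} we can choose $\zeta$ so that the last term is normal. This proves the claim.

Time-one maps of fields $\eps^nY_n$, $n=1,2,\dots$, now normalize the system order by order. Borel's lemma in $\eps$ gives the change of variables.

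At first order the perturbation changes by a commutator $[aD,Y]$. Its divergence is $aD(\operatorname{div}Y)$ and its $z$-component is $aDY_z$. Both vanish on $x=y=0$, which proves the last statement.
\end{proof}

From now on $x,y,z$ are the new variables. We remove the remainder near $\cS$ with a cut-off. All passages of the saddle computed below last $O(\ln\eps)$. By Gronwall's inequality, the modification changes their results by $O(\eps^\infty)$.

On the sides of $\cS$ we use the coordinates $z$ and $E=\cH(xy,z)/\Theta_3(z)$. The transversal $\Sigma$ is the side $y=1$ for small $|E|$. We continue it over the tube of Section~\ref{s:sqrt}, together with its coordinates, smoothly in $\eps$ and so that $E=h/\Theta_3(z)$ for $\eps=0$.

\begin{lemma}\label{l:maps}
\leavevmode
\begin{enumerate}
\item For small $E\ne0$, the passage from a side $|y|=1$ to a side $|x|=1$ is
\[
(E,z)\mapsto\big(E(1+\sigma g_1),\ z+\sigma g_2\big),\qquad \sigma=-\eps\ln|E|+\eps g_0(E,z).
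\]
Here $g_0$ is smooth, and $g_1,g_2$ are smooth functions of $(E,z,\sigma,\eps)$. At $E=\sigma=\eps=0$ they equal $\kappa$ and $\gamma$ from \eqref{e:kappa}. The inverse map has the same form with the opposite sign of $\sigma$.
\item The motion along $l_j$ outside $\cS$ is $(E,z)\mapsto(E,z)+\eps g(E,z,\eps)$ with smooth $g$. The $E$-component of $g(0,z,0)$ is $-P_j(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $\eps\ln|x|$ as the independent variable in \eqref{e:nf}. It runs from $\eps\ln|\rho|$ to $0$, where $\rho$ is the initial value of $xy$. The pair $(\rho,z)$ moves along the smooth field
\[
\big(\rho(\alpha_1+\alpha_2),\ \alpha_3\big)/(a+\eps\alpha_1).
\]
This field is tangent to $\rho=0$, and $E/\rho$ is smooth and positive. This gives the stated form. Lemma~\ref{l:nf} gives the values of $g_1$ and $g_2$. For the inverse map use $\eps\ln|y|$.

2. The map is smooth, and it is the identity for $\eps=0$. Write the function $\cH(xy,z)$ of the new variables as $H+\eps\zeta+O(\eps^2)$. At the saddle $\zeta=0$, since $dH=0$ there. The set $xy=0$ is invariant, so $\dot\zeta=-f_h$ along the unperturbed separatrices in $\cS$. Therefore the increment of $H+\eps\zeta$ outside $\cS$ is, to first order, $\eps\oint_{l_j}f_h\,dt=-\eps\Theta_j$.
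\end{proof}

\section{Proof of the theorem on averaging of arbitrary order}\label{s:all}

\subsection{A class of functions}

Put $s=r/\eps=\eta+1$ and $e=1/s$. We consider $\eta\ge-2c$, so $e$ is bounded, and we regard $(r,z,e)$ as independent variables, with $\eps=re$ small.

A \emph{term of degree $k$} is a function $r^kg(\ln r,z,e)$, where $g$ is a polynomial in $\ln r$ whose coefficients are smooth in $(z,e)$, including at $e=0$. It can be written as $\eps^k$ times a polynomial in $\ln\eps$ with coefficients depending on $(s,z)$.

Let $\cP^m$ be the class of smooth functions on the tube that have, as $r\to0$, an asymptotic expansion in terms of degrees $m,m+1,\dots$. We require that the expansion can be differentiated any number of times by $r\pa_r$, $\pa_z$ and $\pa_e$. The tube may be narrowed finitely many times below.

We have $r,\eps\in\cP^1$, $\ln r\in\cP^0$ and $\cP^m\cP^n\subset\cP^{m+n}$. Taylor's formula gives two more properties.
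\begin{itemize}
\item[(P1)] If $g$ is smooth and the components of $\zeta$ lie in $\cP^1$, then $g(z,e,\zeta)\in g(z,e,0)+\cP^1$.
\item[(P2)] If $g\in\cP^m$ vanishes to order $n$ at $e=0$, then $g\in e^n\cP^m$.
\end{itemize}

Let $Q$ be the inverse of the return map to $\Sigma$.

\begin{lemma}\label{l:Q}
We have $Q(r,z)=(r+\eps\cA,\ z+\eps\cB)$ with $\cA\in1+\cP^1$ and $\cB\in\cP^0$. If $g\in\cP^m$, then $g\circ Q\in\cP^m$. Its term of degree $m$ is obtained from that of $g$ by the shift $s\mapsto s+1$ at fixed $\eps$ and $z$.
\end{lemma}

\begin{proof}
For small $r$, the map $Q$ goes backward along $l_1$, past the saddle, along $l_2$, and past the saddle again. After the first step the point is $\big(E+\eps(P_1+\cP^1),\ z+\eps\cP^0\big)$, by Lemma~\ref{l:maps} and (P1). Its first coordinate is $r(1-e+eP_1+\cP^1)$, and
\[
1-e+eP_1=\frac{\eta+P_1}{\eta+1}
\]
is bounded below by a positive constant. So in the passage that follows, $\sigma\in\eps\cP^0$, and the point keeps the same form. The other two steps are the same, with $P_1+P_2=1$ in place of $P_1$.

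In the variables $(\ln r,z,e)$ the map is
\[
\big(\ln r+\ln(1+e\cA),\ z+\eps\cB,\ e/(1+e\cA)\big).
\]
Its derivatives of all orders are bounded, so the remaining statements follow from (P1).
\end{proof}

Let $L=\cA|_{e=0}\,\pa_r+\cB|_{e=0}\cdot\pa_z$. This is the field $-F_0$ in the coordinates $(r,z)$. If $g$ does not depend on $e$, then $g\circ Q-g-\eps Lg$ vanishes to order $2$ at $e=0$.

\begin{lemma}\label{l:transport}
If $g\in\cP^m$ does not depend on $e$, then $L\zeta=g$ has a solution $\zeta\in\cP^{m+1}$ that does not depend on $e$.
\end{lemma}

\begin{proof}
For small $r$ the equation reads $\pa_r\zeta=(g-\cB\cdot\pa_z\zeta)/\cA$, with $\cA,\cB$ taken at $e=0$. The derivative $\pa_r$ maps $r^{k+1}\mathbb R[\ln r]$ onto $r^k\mathbb R[\ln r]$, while $\cB\cdot\pa_z$ does not lower the degree. So the equation can be solved formally, degree by degree. We take the constant of integration in degree $0$ to be zero.

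By Borel's lemma it remains to treat $g$ flat at $r=0$. Integrate $g$ along the trajectories of $L$, starting from $r=0$. The $z$-derivatives of $\cB/\cA$ are integrable in $r$, so the trajectories have bounded $z$-derivatives of all orders. Hence the solution and its $z$-derivatives are flat. By the equation, so are its $r$-derivatives.
\end{proof}

\begin{lemma}\label{l:series}
Let $g$ be a term of degree $k$ divisible by $e^n$, where $n\ge k+2$. Then $b(s)=\sum_{i\ge0}g(s+i)$, taken at fixed $\eps$ and $z$, is a term of degree $k$ divisible by $e^{n-1}$. It satisfies $b(s+1)-b(s)=-g(s)$.
\end{lemma}

\begin{proof}
As $s\to\infty$, the function $\eps^{-k}g$ has a differentiable expansion in monomials $s^{-i}\ln^l(\eps s)$, with $i\ge n-k\ge2$ and bounded $l$. So the series converges with all derivatives. The Euler--Maclaurin formula gives
\[
b\sim\int_s^\infty g\,ds+\tfrac12g-\tfrac1{12}\pa_sg+\dots,
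\]
which is an expansion of the same kind with $i\ge n-k-1$. Write $b$ as a polynomial in $\ln r=\ln(\eps s)$. Its coefficients then have differentiable expansions in powers of $e$, so they are smooth at $e=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}

For $I=(J,W)$ put $\Delta(I)=I\circ Q-I-(\eps,0)$.

\emph{Step 1: powers of $e$.} Lemma~\ref{l:transport} gives $J_0\in r+\cP^2$ and $W_0\in z+\cP^1$ with $LJ_0=1$ and $LW_0=0$. These are the functions $S$ and $W_0$ of Section~\ref{s:sqrt}. For $I_0=(J_0,W_0)$, Lemma~\ref{l:Q} and (P2) give $\Delta(I_0)\in e^2\cP^1$.

Suppose that $\Delta\big(\sum_{i<j}\eps^iI_i\big)=e^{j+1}g$ with $g\in\cP^1$. Solve
\[
LI_j=-r^{-j-1}g|_{e=0},\qquad I_j\in\cP^{1-j}.
\]
Then $\eps^jI_j\in e^j\cP^1$. After adding this term, $\Delta$ still lies in $\cP^1$ and vanishes to order $j+2$ at $e=0$. After $N$ steps we have $\Delta\in e^{N+2}\cP^1$. For the first component the same argument works with $\cP^2$ in place of $\cP^1$.

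\emph{Step 2: powers of $r$.} Suppose that $\Delta\in e^{N+2}\cP^k$, where $1\le k\le N$. Let $g$ be its term of degree $k$. Take $b=\eps^kb_k$ from Lemma~\ref{l:series} and add $\chi b$ to $I$. By Lemma~\ref{l:Q}, the new $\Delta$ lies in $\cP^{k+1}$. It still vanishes to order $N+2$ at $e=0$, because $b$ vanishes to order $N+1$ and $Q$ is the identity for $e=0$. So by (P2) it lies in $e^{N+2}\cP^{k+1}$. After the step $k=N$ we have
\begin{equation}\label{e:defect}
J\in r+\cP^2,\qquad W\in z+\cP^1,\qquad \Delta(I)\in e^{N+2}\cP^{N+1}.
\end{equation}
In particular, $\Delta(I)=O(\eps^{N+2}r^{-1}\ln^Kr)$.

\emph{Step 3: summation.} We have $v_{m-1}=Q(v_m)+O(\eps^\infty)$, and the derivatives of $I$ are bounded by a power of $1/\eps$. There are $O(1/\eps)$ turns, and for small $r$ each of them decreases $r$ by at least $\eps/2$. So $\sum_m1/r_m=O(\eps^{-1}\ln\eps)$. Summing $\Delta(I)$ gives \eqref{e:all}. By induction, this also keeps the crossings in the tube.

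For small $r$, \eqref{e:defect} gives the following estimates at fixed $\eps$:
\[
\pa_rJ-1,\ \pa_zW-\mathrm{Id}=O(r\ln^Kr),\qquad \pa_zJ=O(r^2\ln^Kr),\qquad \pa_rW=O(\ln^Kr).
\]
Elsewhere $I$ is $C^1$-close to the coordinates $(S,W_0)$. Hence $I$ is injective, and its inverse has Lipschitz constant $O(\ln^K\eps)$. \qed

\subsection{The expansion of the pseudo-phase}

The terms of $I$ of degree at most $N$ do not depend on $N$. Indeed, let $\delta$ be the difference between the functions of orders $N+1$ and $N$. Then $\delta\in e^{N+1}\cP^1$ and $\delta\circ Q-\delta\in\cP^{N+1}$. Suppose that its lowest term has degree at most $N$. Then this term is $1$-periodic in $s$ and tends to zero as $s\to\infty$, so it vanishes.

At $v_0$ the boundary layer terms are $O(\eps^{N+1})$. For bounded $\eta_m$, formulas \eqref{e:all} and \eqref{e:defect} therefore give
\begin{equation}\label{e:inner}
(\Phi_N-m-1,\ W_N)=(\eta_m,z_m)+\sum_{k=1}^{N-1}\eps^k(\psi_k,w_k)(\eta_m,z_m,\ln\eps)+O(\eps^N\ln^K\eps).
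\end{equation}
Here $\psi_k,w_k$ are polynomials in $\ln\eps$ with coefficients smooth for $\eta\ge-2c$. Solving \eqref{e:inner} by iteration gives the expansion in Corollary~\ref{c:exp}. Clearly $W_N=w_*+O(\eps)$. The relation between $\Phi_N$ and $\Psi$ is proved in the next section.

\section{The first correction}\label{s:first}

Put $\ell(\eta)=\ln(\eps\eta)$. Composing the four maps of Lemma~\ref{l:maps}, we find that, up to $O(\eps^2\ln^K\eps)$ for bounded $\eta$, the map $Q$ is
\begin{align*}
\eta&\mapsto\eta+1+\eps\big[\kappa(\eta+P_1)\ell(\eta+P_1)+\kappa(\eta+1)\ell(\eta+1)+\nu\ell(\eta+P_1)+\pi_1\big],\\
z&\mapsto z+\eps\big[\gamma\ell(\eta+P_1)+\gamma\ell(\eta+1)+\pi_2\big].
\end{align*}
Here $\pi_1,\pi_2$ are polynomials in $\eta$ whose coefficients depend only on $z$. The term with $\nu$ appears because $P_2$ is evaluated after the first passage. By \eqref{e:defect}, the differences $\psi_1(\eta+1)-\psi_1(\eta)$ and $w_1(\eta+1)-w_1(\eta)$ are equal to minus the two square brackets.

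Let $\sB_1(\eta)=\eta-\frac12$ and $\sB_2(\eta)=\eta^2-\eta+\frac16$ be the Bernoulli polynomials. Let $\zeta'$ be the derivative of the Hurwitz zeta function in its first argument, so that $\zeta'(0,\eta)$ is the logarithm of the gamma function up to a constant. For $n=0,1$ put
\[
Z_n(\eta)=\zeta'(-n,\eta)+\frac{\sB_{n+1}(\eta)}{n+1}\ln\eps.
\]
Then $Z_n(\eta+1)-Z_n(\eta)=\eta^n\ell(\eta)$. Moreover, $\zeta'(-n,\eta)-\sB_{n+1}(\eta)\ln\eta/(n+1)$ has an asymptotic expansion in integer powers of $\eta$ as $\eta\to\infty$ \cite[\S\S5.11, 25.11]{DLMF}.

So the shifts of $Z_n$ have expansions in $s^i\ln^l(\eps s)$ with coefficients independent of $\eps$. The same is true of $\psi_1$ and $w_1$, by the definition of $\cP^m$. A $1$-periodic function with such an expansion is a constant independent of $\eps$. Therefore, up to polynomials in $\eta$ independent of $\eps$,
\[
\psi_1=-\kappa Z_1(\eta+P_1)-\kappa Z_1(\eta+1)-\nu Z_0(\eta+P_1),\qquad w_1=-\gamma Z_0(\eta+P_1)-\gamma Z_0(\eta+1).
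\]
We keep only the terms with $\ln\eps$ in \eqref{e:inner} and evaluate the coefficients at $w_*$. This gives
\begin{equation}\label{e:first}
\Phi_N-m-1=\eta_m+\lambda\psi(\eta_m)+O(\eps),\qquad z_m=w_*-\lambda\gamma(2\eta_m+P_1)+O(\eps),
\end{equation}
where
\[
\psi(\eta)=\frac\kappa2\big(\sB_2(\eta+P_1)+\sB_2(\eta+1)\big)+\nu\sB_1(\eta+P_1).
\]
Since $P_1+P_2=1$, we have
\begin{equation}\label{e:psi}
\psi(0)=\Lambda,\qquad \psi(P_2)-\psi(0)=(\kappa+\nu)P_2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:beta} and end of the proof of Corollary~\ref{c:exp}]
In this proof $x,y$ are Moser's coordinates and $\tilde x,\tilde y$ are those of Lemma~\ref{l:nf}. Comparing the terms of order $\eps$ in \eqref{e:xy} and \eqref{e:nf} at the saddle, we get
\[
(\tilde x,\tilde y)=(x,y)+\frac\eps a(f_x,-f_y)\Big|_{x=y=\eps=0}+O\big(\eps(|x|+|y|)+\eps^2\big).
\]
At the crossing of $\Gamma$ under consideration, $x=y=\sqrt{h/a}+O(\eps^{3/2})$. So
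\[
a\tilde x\tilde y=h+\eps\sqrt{h/a}\,(f_x-f_y)+O(\eps^2).
\]
This is at least $\eps^{3/2}/2$. Hence the preceding crossing $v_m$ of $\Sigma$ took place $O(\ln\eps)$ earlier. In between, by \eqref{e:nf}, $E$ changed by a factor $1+O(\eps\ln\eps)$ and $z$ changed by $O(\eps\ln\eps)$. Together with \eqref{e:first}, this gives
\[
\Phi_N=\xi+\beta\sqrt{\eps\xi}+O(\eps\ln\eps)\pmod1.
\]
If $M_0$ is large, such a crossing of $\Gamma$ exists for every small $\eps$. Comparing with \eqref{e:xiPhi}, we get $\Phi_N-\Phi(X_0)=o(1)\pmod1$. Both expressions begin with $\eps^{-1}S$, so their constant terms agree modulo $1$. Thus $\Phi_N=\Phi(X_0)+O(\eps)\pmod1$, and Lemma~\ref{l:compare} completes both proofs.
\end{proof}

\section{Probabilities (proofs)}\label{s:prob}

\begin{proof}[Proof of Theorem~\ref{t:prob}]
Let $f\in C^\infty$. Suppose that a solution comes to $\cS$ along $l_j$ with $-O(\eps)\le E\le-\eps^2$. By Lemma~\ref{l:maps} it keeps following $l_j$, and $E$ decreases by at least $\mathrm{const}\cdot\eps$ per turn. So it is captured into $G_j$.

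Let $\vartheta\in[C_1\eps,1-C_1\eps]$ with $C_1$ large. Choose $m$ so that $\Phi_2-m-1=\vartheta+\Lambda\lambda+O(\eps)$. By Lemma~\ref{l:maps}, a crossing of $\Sigma$ with $1-c/2\le\eta=O(1)$ is followed by one with $\eta$ smaller by $1+o(1)$. By induction using \eqref{e:first}, the crossing $v_m$ exists and $\eta_m\ge-c$. Now \eqref{e:first} and \eqref{e:psi} give
\begin{equation}\label{e:vartheta}
\vartheta=\eta_m+\lambda\big(\psi(\eta_m)-\psi(0)\big)+O(\eps).
\end{equation}
In particular, $\eta_m\ge\eps$. The solution then passes the saddle, follows $l_2$, and returns to $\cS$ with some value $E=\eps\eta'$.

If $\eta_m\le P_2/2$, then $\eta'\le-P_2/3$. Otherwise, Lemma~\ref{l:maps} and \eqref{e:first} give
\[
\eta'=\eta_m(1+\lambda\kappa)-P_2(z_m+\lambda\gamma)+O(\eps)=\eta_m-P_2+\lambda\big[\kappa\eta_m+\nu(2\eta_m-P_2)\big]+O(\eps).
\]
At $\eta_m=P_2$ the bracket equals $\psi(P_2)-\psi(0)$, by \eqref{e:psi}. Comparing with \eqref{e:vartheta}, we obtain
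\[
\eta'=(1+o(1))(\vartheta-P_2)+O(\eps).
\]
So for $\vartheta\le P_2-C_1\eps$ we have $\eta'\le-\eps$, and the solution is captured into $G_2$.

For $\vartheta\ge P_2+C_1\eps$ we have $\eta'\ge\eps$, and the solution follows $l_1$ to the crossing $v_{m+1}$. Either $\eta_{m+1}<-c$, or \eqref{e:first} applies and gives
\[
\eta_{m+1}=(1+o(1))(\vartheta-1)+O(\eps)\le-\eps.
\]
In both cases the solution is captured into $G_1$.

The function $\Xi(\eps)=\eps^{-1}S+S_1-\Lambda\lambda$ is monotone for small $\eps$, and
\[
|d\eps/d\Xi|=S\,\Xi^{-2}\big(1+O(\Xi^{-1})\big).
\]
Consider an interval of values of $\eps$ on which $\Xi$ runs from $n$ to $n+1$. The proportion of it that leads to capture into $G_j$ is $P_j+O(1/n)=P_j+O(\eps_0)$. The one incomplete interval has length $O(\eps_0^2)$. Summing, we get $\mu(U_j(\eps_0))=P_j\eps_0+O(\eps_0^2)$.

When $\Xi(\eps_0)$ runs from $n$ to $n+P_2$, the quantity $\mu(U_j(\eps_0))-P_j\eps_0$ changes in absolute value by $(1+o(1))P_1P_2\eps_0^2/S$. So it is not $o(\eps_0^2)$.

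Finally, let $f\in C^2$, and let $\Phi$ be as in Section~\ref{s:sqrt}. Suppose that $\{\Phi\}$ is at distance at least $C_1\sqrt\eps$ from $0$, $P_2$ and $1$. By \eqref{e:xiPhi} and Lemma~\ref{l:last}, there is a regular crossing with $\xi=\{\Phi\}+O(\sqrt\eps)$. At the next crossing of a diagonal,
\[
H/(\eps\Theta_3)=\{\Phi\}-P_2+O(\sqrt\eps).
\]
If this is positive, the value at the following crossing is $\{\Phi\}-1+O(\sqrt\eps)$, which is negative. Once $H\le-\eps^{3/2}$ on a diagonal in $G_j$, Lemma~\ref{l:last} and Lemma~\ref{l:return} (applied in $G_j$) show that $H$ keeps decreasing. So the solution is captured into $G_2$ for $\{\Phi\}<P_2$ and into $G_1$ for $\{\Phi\}>P_2$. The same summation as above gives the error $O(\sqrt{\eps_0})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} N.\,N. Bogolyubov, Yu.\,A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}, Gordon and Breach, 1961.
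\bibitem{AKN} V.\,I. Arnold, V.\,V. Kozlov, A.\,I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{N17} A. Neishtadt, Averaging method for systems with separatrix crossing, \emph{Nonlinearity} 30 (2017), 2871--2917.
\bibitem{T} A.\,V. Timofeev, On the constancy of an adiabatic invariant when the nature of the motion changes, \emph{Sov. Phys. JETP} 48 (1978), 656--659.
\bibitem{CET} J.\,R. Cary, D.\,F. Escande, J.\,L. Tennyson, Adiabatic-invariant change due to separatrix crossing, \emph{Phys. Rev. A} 34 (1986), 4256--4275.
\bibitem{N86} A.\,I. Neishtadt, Change of an adiabatic invariant at a separatrix, \emph{Sov. J. Plasma Phys.} 12 (1986), 568--573.
\bibitem{N23} A. Neishtadt, On change of slow variables at crossing the separatrices, arXiv:2306.05765.
\bibitem{NO} A. Neishtadt, A. Okunev, On the phase change for perturbations of Hamiltonian systems with separatrix crossing, arXiv:2003.05828. Journal version: Phase change and order 2 averaging for one-frequency systems with separatrix crossing, \emph{Nonlinearity} 35 (2022), 4469--4516. Numbered references are to the arXiv version.
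\bibitem{BH90} F.\,J. Bourland, R. Haberman, Separatrix crossing: time-invariant potentials with dissipation, \emph{SIAM J. Appl. Math.} 50 (1990), 1716--1744.
\bibitem{BH94} F.\,J. Bourland, R. Haberman, Connection across a separatrix with dissipation, \emph{Stud. Appl. Math.} 91 (1994), 95--124.
\bibitem{CS} J.\,R. Cary, R.\,T. Skodje, Phase change between separatrix crossings, \emph{Physica D} 36 (1989), 287--316.
\bibitem{NV} A. Neishtadt, A. Vasiliev, Phase change between separatrix crossings in slow-fast Hamiltonian systems, \emph{Nonlinearity} 18 (2005), 1393--1406.
\bibitem{GNO} Y. Gao, A. Neishtadt, A. Okunev, On phase at a resonance in slow-fast Hamiltonian systems, \emph{Regul. Chaotic Dyn.} 28 (2023), 585--612.
\bibitem{Il} A.\,M. Il'in, \emph{Matching of Asymptotic Expansions of Solutions of Boundary Value Problems}, Amer. Math. Soc., 1992.
\bibitem{M} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, \emph{Comm. Pure Appl. Math.} 9 (1956), 673--692.
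\bibitem{GS} V. Guillemin, D. Schaeffer, On a certain class of Fuchsian partial differential equations, \emph{Duke Math. J.} 44 (1977), 157--199.
\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, Le lemme de Morse isochore, \emph{Topology} 18 (1979), 283--293.
\bibitem{DLMF} F.\,W.\,J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.
\end{thebibliography}

\end{document}
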